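\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\di}{\diamond}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} \textit{(#2)}\quad}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A Short Proof of Well-Posedness for the Quasilinear\\ Initial Value Problem with Rough Forcing}
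\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the existence, uniqueness and stability theorems of Raithel and Sauer for linear and quasilinear parabolic equations with forcing in $C^{\alpha-2}$ and initial condition in $C^\alpha$, where $\alpha\in(\frac23,1)$. The functions with a prescribed modelling form an affine space over $C^{2\alpha}$, and on $C^{2\alpha}$ the equation is not singular. The linear theory therefore reduces to the inversion of one operator, for which the maximum principle and the method of continuity suffice. The initial boundary layer is controlled by a single pointwise estimate. We need neither periodicity of the data nor, in the linear problem, smallness of the H\"older seminorm of the coefficient.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix $\alpha\in(\frac23,1)$ and $\lambda\in(0,1)$. This paper concerns the problem
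\begin{equation}\label{quasi}
\partial_2U-\sa(U)\partial_1^2U+U=f\quad\text{in }\R^2_+,\qquad U=U_{int}\quad\text{on }\partial\R^2_+ .
\end{equation}
Here $x_1$ is space, $x_2$ is time, $\R^2_+=\{x_2>0\}$, and $\sa$ takes values in $I:=[\lambda,1]$. The data are $f\in C^{\alpha-2}(\R^2)$ and $U_{int}\in C^\alpha(\R)$. A solution is in general no better than $C^\alpha$, so the product $\sa(U)\partial_1^2U$ has to be built from additional data, the ``offline'' products. Products built in this way are denoted by $\di$.

Otto and Weber \cite{OW} carried this out for space-time periodic solutions, extending the controlled rough paths of \cite{G}; see \cite{OSSW} for rougher forcing. Short-time theories for quasilinear initial value problems were obtained through paracontrolled calculus in \cite{BDH,FG} and through regularity structures in \cite{GH}. Raithel and Sauer \cite{RS} solved \eqref{quasi} within the framework of \cite{OW}, for small data and all times. Their main result, \cite[Theorem 1]{RS}, treats the linear problem
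\begin{equation}\label{linear}
L_aU:=(\partial_2-a\di\partial_1^2+1)U=f\quad\text{in }\R^2_+,\qquad U=U_{int}\quad\text{on }\partial\R^2_+
\end{equation}
with $a\in C^\alpha(\R^2)$. It splits the solution as $U=u+q+w$, into a whole-space solution, an explicit boundary layer and a correction of class $C^{2\alpha}$, and it gives bounds and stability estimates for each piece. The proof uses an excess decay argument in the style of Safonov, regularized equations and compactness, two lemmas that transport a modelling away from the initial time, and differentiation along curves of data.

We prove this theorem and its quasilinear consequence \cite[Theorem 2]{RS} without any of these steps. The only results we import are the classical maximum principle, the method of continuity and Banach's fixed-point theorem.

\paragraph{Our approach:} There are four observations.
\begin{enumerate}
\item For \emph{every} function $P$ with the right modelling, $f-L_aP$ lies in $C^{2\alpha-2}$. One such $P$ is given by an explicit integral. So it is enough to invert $L_a:C^{2\alpha}\to C^{2\alpha-2}$.
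\item On $C^{2\alpha}$, the operator $L_a$ commutes with mollification at scale $\ell$ up to an error of order $\ell^{3\alpha-2}$, which is small. The maximum principle therefore applies, and it leads to invertibility and to causality.
\item Modelledness can be read off from mollified derivatives. Hence one pointwise bound on $\partial_1^2q$ and $\partial_2q$ gives the modelling of $q$, identifies $a\di\partial_1^2q$, and bounds $L_aq$.
\item Apart from $L_a^{-1}$ and the substitution of $a$ for a parameter, all operations are multilinear. In a suitable norm on pairs, the a priori bounds are already the stability estimates.
\end{enumerate}

\paragraph{Sources of the ingredients:} The splitting, the formula for $q$ and the products in Lemma \ref{classical} are those of \cite{RS}. The comparisons that make up \eqref{chain} also occur there, in the proof of Proposition 4 and in Lemma 12; what we add is that they imply the modelling. The integral in Lemma \ref{lift} is a version of the nonlinear paraproduct of Furlan and Gubinelli \cite{FG}, written with a semigroup as in \cite{BB}. The idea of subtracting it, and the observation that Safonov's method can be avoided, are theirs. We do not need their commutator lemmas, since we use nothing about the paraproduct except that it is modelled. Lemma \ref{criterion} is an elementary case of the descriptions of modelled distributions in \cite{MP,BH}; for related Schauder estimates with constant coefficients see \cite{SS}. Lemma \ref{products} consists of two cases of Hairer's reconstruction theorem \cite{H}. We prove it by the semigroup argument of \cite{OW,OSSW}, phrased for germs as in \cite{CZ}. Deriving Schauder estimates by mollification goes back to Trudinger \cite{T}.

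\paragraph{Modelled functions:} Let $|x|:=|x_1|+|x_2|^{1/2}$ and $d=d(x,y):=|x-y|$. All H\"older spaces on $\R^2$ refer to this metric. We write $\|\cdot\|$ for the supremum norm and $\|\cdot\|_\alpha=\|\cdot\|+[\,\cdot\,]_\alpha$ for the norm of $C^\alpha$. We state the notion of modelledness from \cite{OW} in a form that makes it linear.

\begin{definition}[Modelledness]\label{model}
A \emph{germ} is an element $W:x\mapsto W^x$ of $\cG:=C^\alpha(\R^2;C^\alpha(\R^2))$. A pair $\bU=(U,W)\in C^\alpha\times\cG$ belongs to $\cD$ if, for some function $\nu$ and some $M<\infty$, the remainder
\[
\rho^x(y):=U(y)-U(x)-\big(W^x(y)-W^x(x)\big)-\nu(x)(y-x)_1
\]
satisfies $|\rho^x(y)|\le Md^{2\alpha}$ for all $x,y\in\R^2$. The least such $M$ is the \emph{modelling constant}, and $\|\bU\|_\cD:=\|U\|_\alpha+\|W\|_\cG+M$. We write $w\in C^{2\alpha}$ if $(w,0)\in\cD$, and put $\|w\|_{2\alpha}:=\|(w,0)\|_\cD$.
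\end{definition}

Since $2\alpha>1$, the function $\nu$ is unique and linear in $\bU$. The choice $y=x+(1,0)$ gives $\|\nu\|\le\|\bU\|_\cD$. Thus $\cD$ is a Banach space.

A family $V(\cdot,b)$, $b\in I$, and a function $a:\R^2\to I$ define $(V\circ a)^x:=V(\cdot,a(x))$. We say that $U$ is \emph{modelled after $V$ according to $a$} if $(U,V\circ a)\in\cD$. The modelling of a difference of two solutions, as it appears in the stability statements of \cite{RS}, is subtraction in $\cD$.

\subsection{Notation}
Constants in $\lesssim$ and $\sim$ depend only on $\alpha$ and $\lambda$. The letter $b$ denotes a number in $I$, and $L_b=\partial_2-b\partial_1^2+1$. The letter $D$ stands for either of $\partial_1^2$ and $\partial_2$. A multi-index $k$ has length $|k|=k_1+2k_2$. Unless stated otherwise $T\in(0,1]$, and always $\ell:=T^{1/4}$.

\section{Set-up and outline of the argument}

This section collects all statements. Lemmas \ref{criterion}--\ref{products} are calculus facts, each relying only on those before it. Their proofs are in Sections \ref{sec:products} and \ref{sec:criterion} and in the appendix.

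\subsection{Basic tools}

\textit{Mollification:} As in \cite{OW}, let $A:=\partial_1^4-\partial_2^2$, let $\psi_T$ be the kernel of $e^{-TA}$, and put $g_T:=g*\psi_T$. Then $\psi_1$ is a Schwartz function of integral one, $\psi_T(x)=\ell^{-3}\psi_1(x_1/\ell,x_2/\ell^2)$, and for all $t,T>0$
\begin{equation}\label{semigroup}
(g_t)_T=g_{t+T},\qquad g=g_T+\int_0^TAg_s\dd s .
\end{equation}
For $\gamma\ge0$, $\theta\in(-1,0]$ and all $T>0$ we have
\begin{equation}\label{moment}
\int|\partial^k\psi_T(x-y)|\,d^\gamma(x,y)\,|y_2|^\theta\dd y\lesssim\ell^{\gamma+2\theta-|k|}.
\end{equation}
Indeed, scaling reduces this to $T=1$, where it holds because $|y_2|^\theta$ is uniformly locally integrable. In particular $\|\partial^kg_T\|\lesssim[g]_\alpha\ell^{\alpha-|k|}$ for $k\neq0$.

For $\beta\in(-2,0)$, the space $C^\beta$ consists of the tempered distributions with $\|g\|_\beta:=\sup_T\ell^{-\beta}\|g_T\|<\infty$. By \eqref{semigroup}, such a $g$ can be written, linearly in $g$, as
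\begin{equation}\label{decomp}
g=g'+Ag''\qquad\text{with}\qquad\|g'\|+\|g''\|\lesssim\|g\|_\beta .
\end{equation}
Hence $C^\beta$ is complete. A product $F\di h$ is measured by its commutator
\[
[F,(\cdot)_T]\di h:=F\,h_T-(F\di h)_T .
\]
Commutators are regarded as elements of the Banach space $\cE$ of families $c=(c_T)_T$ of continuous functions with $\|c\|_\cE:=\sup_T\ell^{2-2\alpha}\|c_T\|<\infty$.

\medskip\noindent
\textit{Recognizing and producing modelled functions:}

\begin{lemma}[Criterion for modelledness]\label{criterion}
Let $U$ be bounded and continuous, $W\in\cG$ and $Z^x:=U-W^x$. Put
\[
M_D:=\sup_{D,x,T}\ell^{2-2\alpha}|DZ^x_T(x)|,\qquad M_A:=\sup_{x,T}\ell^{4-2\alpha}|AZ^x_T(x)| .
\]
Then $\bU=(U,W)$ belongs to $\cD$ if and only if one of these numbers is finite, and
\[
\|\bU\|_\cD\sim\|U\|+\|W\|_\cG+M_D\sim\|U\|+\|W\|_\cG+M_A .
\]
In this case $\|\nu\|_{2\alpha-1}\lesssim\|\bU\|_\cD$ and
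\begin{equation}\label{offdiag}
|DZ^x_T(y)|\lesssim\|\bU\|_\cD\,\ell^{\alpha-2}(\ell+d)^\alpha .
\end{equation}
\end{lemma}

\begin{lemma}[Lift of a germ]\label{lift}
There is a linear map $\Pi:\cG\to C^\alpha$ with $\|(\Pi W,W)\|_\cD\lesssim\|W\|_\cG$.
\end{lemma}

\noindent
\textit{Dependence on a parameter:} Let $F$ map an interval into a Banach space $E$. We write $\|F\|_{E,j}$ for the supremum of the $E$-norms of its divided differences of orders $0,\dots,j$. These are $F(b)$, $F[b,b']=\frac{F(b)-F(b')}{b-b'}$, and so on. They are averages of derivatives, so bounds on $\partial_b^mF$ for $m\le j$ give a bound on $\|F\|_{E,j}$. With two parameters, $\|F\|_{E,j,j}$ allows order $j$ in each.

\medskip\noindent
\textit{Frozen coefficients:} The fundamental solution of $L_b$ is
\[
G_b(x):=\mathbf 1_{x_2>0}\,(4\pi bx_2)^{-1/2}\exp\Big(-\frac{x_1^2}{4bx_2}-x_2\Big).
\]
For $h\in C^\alpha(\R)$ we define two extensions to $\R^2$, both even in $x_2$:
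\[
S_bh(x):=e^{-|x_2|}\big(e^{b|x_2|\partial_1^2}h\big)(x_1),\qquad \bar h(x):=\big(e^{|x_2|\partial_1^2}h\big)(x_1).
\]
The data $f$ and $U_{int}$ determine the families
\[
v(\cdot,b):=G_b*f,\qquad \sV(\cdot,b):=S_b\big(U_{int}-v(\cdot,b)|_{x_2=0}\big),\qquad V:=v+\sV .
\]
Thus $L_bv(\cdot,b)=f$ in $\R^2$ and $L_b\sV(\cdot,b)=0$ in $\R^2_+$. Boundary layers are measured in the space $\cB$ of functions $F\in C^\alpha$ whose derivatives of length at most two are continuous off $\{x_2=0\}$, with norm
\[
\|F\|_\cB:=\|F\|_\alpha+\sup_{x_2\ne0}\Big(e^{|x_2|}|F(x)|+\sum_{1\le|k|\le2}|x_2|^{\frac{|k|-\alpha}2}|\partial^kF(x)|\Big).
\]

\begin{lemma}[Constant coefficients]\label{frozen}
The following hold uniformly in $b\in I$.
\begin{itemize}
\item[i)] $|A\psi_T*G_b(z)|\lesssim(\ell+|z|)^{-5}$.
\item[ii)] $L_b:C^\beta\to C^{\beta-2}$ is an isomorphism for $\beta\in\{\alpha,2\alpha\}$, with inverse $g\mapsto G_b*g$.
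\item[iii)] Let $\|h\|_\alpha\le1$. Then $\|\partial_b^jS_bh\|_\cB\lesssim1$ for $0\le j\le4$, and $|\partial_b^jS_bh(x)|\lesssim|x_2|^{\alpha/2}$ for $1\le j\le4$. Moreover $\|\bar h\|_\alpha\lesssim1$, and $|\partial^k\bar h(x)|\lesssim|x_2|^{(\alpha-|k|)/2}$ for $1\le|k|\le2$.
\item[iv)] $\|v\|_{C^\alpha,2}+\|\sV\|_{\cB,2}\lesssim\|f\|_{\alpha-2}+\|U_{int}\|_\alpha$.
\end{itemize}
\end{lemma}

\noindent
\textit{Two sets of data at once:} Suppose that every object $X$ comes in two copies $X^{(0)}$ and $X^{(1)}$, and put $\delta X:=X^{(1)}-X^{(0)}$. Fix $\eta>0$. For any norm or absolute value, and for families $F$ as above, define
\begin{align*}
\|X\|^*&:=\max\big\{\|X^{(0)}\|,\ \|X^{(1)}\|,\ \eta^{-1}\|\delta X\|\big\},\\
\tn F_E&:=\max\big\{\|F^{(0)}\|_{E,2},\ \|F^{(1)}\|_{E,2},\ \eta^{-1}\|\delta F\|_{E,1}\big\}.
\end{align*}
If the copies agree, the stars can be ignored. We use two rules, whose constants do not depend on $\eta$.
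\begin{itemize}
\item[\textbf{(S1)}] A bound for a linear or multilinear expression remains true when all norms are starred.
\item[\textbf{(S2)}] If $|b|^*,|b'|^*\lesssim1$, then
\[
\|F(b)\|_E^*\lesssim\tn F_E\qquad\text{and}\qquad\|F(b)-F(b')\|_E^*\lesssim\tn F_E\,|b-b'|^* .
\]
In particular, $\|a\|_\alpha^*\lesssim1$ implies $\|F\circ a\|^*_{C^\alpha(\R^2;E)}\lesssim\tn F_E$.
\end{itemize}
Rule (S1) follows from $\delta(XY)=(\delta X)Y^{(1)}+X^{(0)}\delta Y$. For (S2), note that $F$ and $F[\cdot,\cdot]$ are bounded by $\|F\|_{E,1}$ and are Lipschitz in each argument with constant $\|F\|_{E,2}$. In particular $F[\cdot,\cdot]$ extends to the diagonal. Changing first $F$ and then its arguments gives $\|F(b)\|^*_E+\|F[b,b']\|_E^*\lesssim\tn F_E$. It remains to apply (S1) to $F(b)-F(b')=(b-b')F[b,b']$.

\subsection{Products involving a boundary layer}

For $F\in\cB$ and $a,v\in C^\alpha$, the function $a\,\partial_1^2F$ is locally integrable. Following \cite{RS}, we also put
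\begin{equation}\label{leibniz}
F\di\partial_1^2v:=\partial_1^2(Fv)-2\partial_1(v\,\partial_1F)+v\,\partial_1^2F .
\end{equation}

\begin{lemma}\label{classical}
We have $\|[a,(\cdot)]\partial_1^2F\|_\cE\lesssim[a]_\alpha\|F\|_\cB$ and $\|[F,(\cdot)]\di\partial_1^2v\|_\cE\lesssim\|F\|_\cB[v]_\alpha$.
\end{lemma}

\subsection{Reconstruction}

The next lemma extends a product from a germ to the functions modelled after it. In it, $\|c\|_\alpha$ is the norm of $x\mapsto c^x$ in $C^\alpha(\R^2;\cE)$, and is assumed finite.

\begin{lemma}[Singular products]\label{products}
Let $\bU=(U,W)\in\cD$ and $a,v\in C^\alpha$.
\begin{itemize}
\item[i)] Let distributions $a\di\partial_1^2W^x$ with commutators $c^x$ be given. There is a distribution $a\di\partial_1^2U$ with
\[
\big|[a,(\cdot)_T]\di\partial_1^2U(x)-c^x_T(x)\big|\lesssim\big([a]_\alpha\|\bU\|_\cD+\|c\|_\alpha\big)\,\ell^{3\alpha-2}.
\]
\item[ii)] Let distributions $W^x\di\partial_1^2v$ with commutators $c^x$ be given, and let $e_T:=[x_1,(\cdot)_T]\partial_1^2v$. There is a distribution $U\di\partial_1^2v$ with
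\[
\big|[U,(\cdot)_T]\di\partial_1^2v(x)-c^x_T(x)-\nu(x)e_T(x)\big|\lesssim\big([v]_\alpha\|\bU\|_\cD+\|c\|_\alpha\big)\,\ell^{3\alpha-2}.
\]
\end{itemize}
In each case the new product is the only tempered distribution for which the left-hand side tends to zero uniformly as $T\to0$. Its commutator is bounded in $\cE$ by a constant times the bracket on the right. All of these bounds also hold with stars.
\end{lemma}

This limit is how the products are defined in \cite[Lemmas 6 and 7]{RS}, so ours are the same. By uniqueness, each product is linear in its second factor, taken together with the given products.

The case $W=0$, $c=0$ of i) needs no offline data. It gives a bilinear product on $C^\alpha\times C^{2\alpha}$, which is the ordinary one for constant $a$. Together with \eqref{offdiag} for $y=x$, it yields
\begin{equation}\label{young}
\|[a,(\cdot)_T]\di\partial_1^2w\|\lesssim[a]_\alpha\|w\|_{2\alpha}\,\ell^{3\alpha-2},\qquad\|a\di\partial_1^2w\|_{2\alpha-2}\lesssim\|a\|_\alpha\|w\|_{2\alpha}.
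\end{equation}

\subsection{Statement of the results}

The data of the linear problem are $f$, $U_{int}$, a coefficient $a:\R^2\to I$, and tempered distributions $a\di\partial_1^2v(\cdot,b)$, whose commutators we call $c(b)$. The product of $a$ with $\partial_1^2\sV(\cdot,b)$ is the pointwise one. Lemma \ref{products} i) then defines $L_a$ on functions modelled after $v$, $\sV$ or $V$ according to $a$.

\begin{definition}[The ansatz of \cite{RS}]\label{ansatz}
Let $\bar a$ be the extension $\bar h$ of $h=a(\cdot,0)$; it takes values in $I$. Given $u\in C^\alpha$, put
\[
Q(\cdot,b):=S_b\big(U_{int}-u(\cdot,0)\big),\qquad q(x):=Q(x,\bar a(x)).
\]
We write $\bu:=(u,v\circ a)$ and $\bq:=(q,\sV\circ a)$.
\end{definition}

\begin{theorem}[The linear problem]\label{thm1}\leavevmode
\begin{itemize}
\item[i)] (Existence and uniqueness) Assume that, for some $K>0$,
\begin{equation}\label{B}
[a]_\alpha\le1,\qquad\|f\|_{\alpha-2}+\|U_{int}\|_\alpha+\|c\|_{\cE,2}\le K .
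\end{equation}
There is exactly one $u$, modelled after $v$ according to $a$, with $L_au=f$ in $\R^2$. The corresponding $q$ is modelled after $\sV$ according to $a$. There is exactly one $w\in C^{2\alpha}$, vanishing on $\{x_2\le0\}$, with $L_a(q+w)=0$ in $\R^2_+$. These functions satisfy
\begin{equation}\label{apriori}
\|\bu\|_\cD+\|\bq\|_\cD+\|w\|_{2\alpha}\lesssim K .
\end{equation}
The sum $U=u+q+w$ is modelled after $V$ according to $a$ and solves \eqref{linear}. Every solution with this modelling agrees with $U$ on $\R^2_+$.
\item[ii)] (Stability) If two sets of data satisfy \eqref{B} and $\|\delta f\|_{\alpha-2}+\|\delta U_{int}\|_\alpha+\|\delta c\|_{\cE,1}\le\delta K$, then
\begin{equation}\label{stab}
\|\delta\bu\|_\cD+\|\delta\bq\|_\cD+\|\delta w\|_{2\alpha}\lesssim K\|\delta a\|_\alpha+\delta K .
\end{equation}
\end{itemize}
\end{theorem}

Both parts follow from three propositions, one for each piece. In them we assume $[a^{(i)}]_\alpha\le1$ and
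\begin{equation}\label{standing}
\|a\|_\alpha^*\lesssim1,\qquad\|f\|^*_{\alpha-2}+\|U_{int}\|^*_\alpha\lesssim K .
\end{equation}
By Lemma \ref{frozen} iv), this implies $\tn v_{C^\alpha}+\tn\sV_\cB\lesssim K$.

\begin{proposition}[The forcing]\label{prop1}
If $\tn c_\cE\lesssim K$, there is a unique $u$ with $\bu\in\cD$ and $L_au=f$. It satisfies $\|\bu\|^*_\cD\lesssim K$.
\end{proposition}

\begin{proposition}[The boundary layer]\label{prop2}
Let $u$ be any function with $\|\bu\|_\cD^*\lesssim K$. Then $\|\bq\|_\cD^*\lesssim K$. Moreover $L_aq$ is a locally integrable function, and $|L_aq(y)|^*\lesssim Ky_2^{\alpha-1}$ for $y_2>0$.
\end{proposition}

\begin{proposition}[The correction]\label{prop3}
In the setting of Proposition \ref{prop2}, there is a unique $w\in C^{2\alpha}$ that vanishes on $\{x_2\le0\}$ and solves $L_a(q+w)=0$ in $\R^2_+$. It satisfies $\|w\|_{2\alpha}^*\lesssim K$.
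\end{proposition}

Propositions \ref{prop1} and \ref{prop3} rest on the following lemma, which involves no offline products.

\begin{lemma}[Inversion on $C^{2\alpha}$]\label{invert}
Let $a:\R^2\to I$ satisfy $[a]_\alpha\le1$.
\begin{itemize}
\item[i)] $L_a:C^{2\alpha}\to C^{2\alpha-2}$ is an isomorphism, and $\|L_a^{-1}g\|_{2\alpha}\lesssim\|g\|_{2\alpha-2}$. If $\|a\|_\alpha^*\lesssim1$, this bound also holds with stars.
\item[ii)] If $w\in C^{2\alpha}$ and $L_aw=0$ in $\{s<x_2<t\}$, then $\|w(\cdot,t)\|\le e^{s-t}\|w(\cdot,s)\|$.
\end{itemize}
\end{lemma}

In the quasilinear problem, the offline data are products $v(\cdot,b')\di\partial_1^2v(\cdot,b)$, whose commutators we call $\Gamma(b',b)$. Adding \eqref{leibniz} defines $V(\cdot,b')\di\partial_1^2v(\cdot,b)$. If $(U,V\circ a)\in\cD$, then $(\sa(U),\sa'(U)\,V\circ a)\in\cD$; see \eqref{taylor} below. As in \cite{RS}, the product $\sa(U)\di\partial_1^2v(\cdot,b)$ is defined from this modelling by Lemma \ref{products} ii).

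A \emph{split solution} of \eqref{quasi} is a function $U=u+q+w$ with the following properties, where $a:=\sa(U)$. The function $q$ is that of Definition \ref{ansatz}, with $a(\cdot,0)=\sa(U_{int})$. The function $w\in C^{2\alpha}$ vanishes on $\{x_2\le0\}$. Both $\bu$ and $(U,V\circ a)$ lie in $\cD$. Finally, $L_au=f$ in $\R^2$ and $L_a(q+w)=0$ in $\R^2_+$.

\begin{theorem}[The quasilinear problem]\label{thm2}
Let $\sa:\R\to I$ satisfy $\|\sa'\|,\|\sa''\|,\|\sa'''\|\le1$. There is $\varepsilon=\varepsilon(\alpha,\lambda)>0$ with the following properties.
\begin{itemize}
\item[i)] (Existence and uniqueness) If $\|f\|_{\alpha-2}+\|U_{int}\|_\alpha+\|\Gamma\|_{\cE,2,2}\le K$ with $0<K\le\varepsilon$, then \eqref{quasi} has a split solution satisfying \eqref{apriori}. Every split solution with $\|u\|_\alpha+\|w\|_\alpha\le\varepsilon$ coincides with it.
\item[ii)] (Stability) If two such sets of data satisfy $\|\delta f\|_{\alpha-2}+\|\delta U_{int}\|_\alpha+\|\delta\Gamma\|_{\cE,1,1}\le\delta K$, then
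\[
\|\delta\bu\|_\cD+\|\delta\bq\|_\cD+\|\delta w\|_{2\alpha}\lesssim\delta K .
\]
\end{itemize}
\end{theorem}

\begin{remark}[Recovering the statements of \cite{RS}]
Our $q$ and $\sV$ are the even reflections $\tilde q$ and $\tilde\sV$ of \cite{RS}. The norm of $\cD$ dominates both the $C^\alpha$-norm and the modelling constant. As in the theorems of \cite{RS}, $C^{2\alpha}$ means trivially modelled; by Lemma \ref{criterion}, $\|w\|_{2\alpha}$ also controls $[\partial_1w]_{2\alpha-1}$.

Hypotheses (B1)--(B4) and (C1)--(C4) of \cite[Theorem 1]{RS} imply those of Theorem \ref{thm1} with
\[
K\sim N_0+N_0^{int},\qquad\delta K\sim\delta N_0+\delta N_0^{int}+N_0\,\delta N,\qquad\|\delta a\|_\alpha\le\delta N .
\]
Then \eqref{apriori} and \eqref{stab} are the four estimates claimed there. The assumptions of periodicity and $[a]_\alpha\ll1$ are not needed. If all data are periodic in $x_1$, then so are $u$, $q$ and $w$, by uniqueness.

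Condition (A) of \cite{RS} is written in terms of a norm $[f]_{\alpha-2}$, an infimum of $C^\alpha$-norms over decompositions $f=\partial_1^2f^1+\partial_2f^2+f^3$. The decomposition $f=L_1v(\cdot,1)$ and Lemma \ref{frozen} give $[f]_{\alpha-2}\lesssim\|f\|_{\alpha-2}$. So Theorem \ref{thm2}, with $K\sim N_0+N_0^{int}$ and $\delta K\sim\delta N_0+\delta N_0^{int}$, gives \cite[Theorem 2]{RS}. We read two misprints in that statement in accordance with its proof: the trace of the coefficient is $\sa(U_{int})$, and $q+w$ solves the homogeneous equation.
\end{remark}

\section{Proof of Lemma \ref{invert}: The PDE ingredient}

We use two classical facts.

\emph{Maximum principle} \cite[Section 8.1]{Kr}. If $\phi$ is smooth and bounded with bounded derivatives, and $a:\R^2\to I$, then for $s<t$
\begin{equation}\label{maxprin}
\|\phi(\cdot,t)\|\le e^{s-t}\|\phi(\cdot,s)\|+\sup_{s\le x_2\le t}|(\partial_2-a\partial_1^2+1)\phi| .
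\end{equation}

\emph{Method of continuity} \cite[Theorem 5.2]{GT}. Let $B_0,B_1$ be bounded operators between two Banach spaces, and suppose that $\|w\|\le C\|((1-s)B_0+sB_1)w\|$ for all $w$ and all $s\in[0,1]$. If $B_0$ is onto, then so is $B_1$.

\begin{proof}[Proof of Lemma \ref{invert}]
The operator $L_a$ is bounded by \eqref{offdiag} and \eqref{young}. Let $w\in C^{2\alpha}$ and $g=L_aw$. Mollifying the equation gives
\begin{equation}\label{mollified}
(\partial_2-a\partial_1^2+1)w_T=g_T-[a,(\cdot)_T]\di\partial_1^2w .
\end{equation}
By \eqref{young}, the right-hand side is $\lesssim\ell^{2\alpha-2}\|g\|_{2\alpha-2}+\ell^{3\alpha-2}\|w\|_{2\alpha}$.

\step{1}{Freezing the coefficient}
Fix $x$ and let $b=a(x)$. Since $\|\partial_1^2w_T\|\lesssim\ell^{2\alpha-2}\|w\|_{2\alpha}$, we get from \eqref{mollified} that
\[
|L_bw_T(y)|\lesssim\ell^{2\alpha-2}\big(\|g\|_{2\alpha-2}+(\ell+d)^\alpha\|w\|_{2\alpha}\big).
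\]
Now $Aw_{2T}=(A\psi_T*G_b)*L_bw_T$, and $\int(\ell+|z|)^{\gamma-5}\dd z\lesssim\ell^{\gamma-2}$ for $\gamma\in\{0,\alpha\}$. So Lemma \ref{frozen} i) yields
\[
\ell^{4-2\alpha}|Aw_{2T}(x)|\lesssim\|g\|_{2\alpha-2}+\ell^\alpha\|w\|_{2\alpha}.
\]
We use this for $\ell\le\ell_0$, and the bound $\|Aw_{2T}\|\lesssim\ell^{-4}\|w\|$ for $\ell\ge\ell_0$. Lemma \ref{criterion} with $W=0$ gives
\[
\|w\|_{2\alpha}\lesssim\|g\|_{2\alpha-2}+\ell_0^\alpha\|w\|_{2\alpha}+\ell_0^{-2\alpha}\|w\| .
\]
Fixing $\ell_0$ small, we obtain $\|w\|_{2\alpha}\lesssim\|g\|_{2\alpha-2}+\|w\|$.

\step{2}{The supremum norm}
Apply \eqref{maxprin} to \eqref{mollified} and let $s\to-\infty$. Since $\|w-w_T\|\lesssim\ell^\alpha[w]_\alpha$ and $\alpha>3\alpha-2$, we find
\[
\|w\|\le\|w_T\|+\|w-w_T\|\lesssim\ell^{2\alpha-2}\|g\|_{2\alpha-2}+\ell^{3\alpha-2}\|w\|_{2\alpha}.
\]
Insert this into Step 1 and fix $\ell$ small. As $3\alpha>2$, the result is $\|w\|_{2\alpha}\lesssim\|L_aw\|_{2\alpha-2}$.

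\step{3}{Conclusion of i)}
The last estimate holds uniformly for the coefficients $1-s+sa$, $s\in[0,1]$. The operator $L_1$ is onto by Lemma \ref{frozen} ii), hence so is $L_a$. The starred bound follows from \eqref{young} and the identity
\[
L_{a^{(1)}}\delta w=\delta g+\delta a\di\partial_1^2w^{(0)} .
\]

\step{4}{Proof of ii)}
Let $s<s'<t'<t$. Choose a cut-off function $\chi$ that equals one near the origin and has small support. On $\{s'\le x_2\le t'\}$ we then have $g_T=g*((1-\chi)\psi_T)$. As $T\to0$, the function $(1-\chi)\psi_T$ tends to zero in the Schwartz space. By \eqref{decomp} and \eqref{young}, the right-hand side of \eqref{mollified} therefore tends to zero uniformly on this strip. Apply \eqref{maxprin} to $w_T$ there, let $T\to0$, and then let $s'\to s$ and $t'\to t$.
\end{proof}

\section{Argument for Theorem \ref{thm1}: The linear problem}

\subsection{Proof of Proposition \ref{prop1}: The forcing}

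Let $W=v\circ a$, $P=\Pi W$ and $Z^x=P-W^x$. By (S2) and Lemma \ref{lift} we have $\|(P,W)\|_\cD^*\lesssim K$ and $\|c\circ a\|^*_\alpha\lesssim K$. Since $f=L_{a(x)}W^x$ for each fixed $x$,
\[
(L_aP-f)_T(x)=L_{a(x)}Z^x_T(x)+[a,(\cdot)_T]\di\partial_1^2P(x).
\]
Both terms have starred absolute value $\lesssim K\ell^{2\alpha-2}$, the first by \eqref{offdiag} and the second by Lemma \ref{products} i). Thus $\|f-L_aP\|^*_{2\alpha-2}\lesssim K$.

The functions modelled after $v$ according to $a$ are exactly the functions $P+r$ with $r\in C^{2\alpha}$, and $L_a(P+r)=L_aP+L_ar$. By Lemma \ref{invert} i), the unique solution is
\[
u=P+L_a^{-1}(f-L_aP),
\]
and $\|\bu\|_\cD^*\lesssim K$.\qed

\subsection{Proof of Proposition \ref{prop2}: The boundary layer}

The function $q$ is the diagonal $x\mapsto(Q\circ\bar a)^x(x)$ of a germ. So Lemma \ref{frozen} iii) and (S2) give
\begin{equation}\label{qholder}
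\|q\|^*_\alpha\lesssim\|U_{int}\|^*_\alpha+\|u\|^*_\alpha .
\end{equation}
This uses only $\|a(\cdot,0)\|_\alpha^*\lesssim1$, and not the modelling of $u$.

\step{1}{The pointwise estimate}
Fix $y$ with $t:=|y_2|>0$, and let $y^\circ=(y_1,0)$ and $a^\circ=a(y^\circ)$. Write $X\equiv X'$ if $|X-X'|^*\lesssim Kt^{\alpha-1}$. Since $e^{-t}\lesssim t^{\alpha-1}$,
\begin{equation}\label{zeroth}
Q(y,b)\equiv0\equiv\sV(y,b)\qquad\text{whenever }|b|^*\lesssim1 .
\end{equation}
We claim that, with the derivatives of $Q$ and $\sV$ taken at a fixed parameter,
\begin{equation}\label{chain}
Dq(y)\equiv DQ(y,\bar a(y))\equiv DQ(y,a^\circ)\equiv D\sV(y,a^\circ)\equiv D\sV(y,a(y)).
\end{equation}

\emph{First link.} The additional terms produced by the chain rule are among
\[
\partial_bQ\,D\bar a,\qquad2\,\partial_b\partial_1Q\,\partial_1\bar a,\qquad\partial_b^2Q\,(\partial_1\bar a)^2 .
\]
By Lemma \ref{frozen} iii) and (S2), their starred sizes are at most of order $Kt^{\frac\alpha2}\cdot t^{\frac\alpha2-1}$, $Kt^{\frac{\alpha-1}2}\cdot t^{\frac{\alpha-1}2}$ and $K\cdot t^{\alpha-1}$.

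\emph{Second and fourth links.} These follow from (S2), because
\[
\tn{DQ(y,\cdot)}_\R+\tn{D\sV(y,\cdot)}_\R\lesssim Kt^{\frac\alpha2-1},\qquad|\bar a(y)-a^\circ|^*+|a(y)-a^\circ|^*\lesssim t^{\frac\alpha2}.
\]

\emph{Third link.} The initial value of $(\sV-Q)(\cdot,a^\circ)$ is the trace of $u-v(\cdot,a^\circ)$. Up to an affine function, this trace is the remainder $\rho^{y^\circ}(\cdot,0)$ of $\bu$. The kernel $\partial_1^2G_b(\cdot,t)$ annihilates affine functions, so
\[
\partial_1^2(\sV-Q)(y,a^\circ)=\int_\R\partial_1^2G_{a^\circ}(y_1-z,t)\,\rho^{y^\circ}(z,0)\dd z .
\]
Here $|\rho^{y^\circ}(z,0)|^*\lesssim K|y_1-z|^{2\alpha}$. Also $|\partial_1^2G_{a^\circ}(z,t)|^*\lesssim t^{-3/2}e^{-z^2/(8t)}$, since $\partial_1^2G_b$ and $\partial_b\partial_1^2G_b$ both obey this bound. Hence the integral is $\equiv0$, which settles $D=\partial_1^2$. On $Q$ and $\sV$ the operator $\partial_2$ acts as $\operatorname{sgn}(y_2)(b\partial_1^2-1)$, so the case $D=\partial_2$ follows by \eqref{zeroth}.

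\step{2}{Consequences}
By \eqref{chain}, $Dq$ is locally integrable. As $q$ is continuous, it is also the distributional derivative on $\R^2$. The same is true for $\sV(\cdot,b)$. Put $Z^x=q-\sV(\cdot,a(x))$. Then \eqref{chain} and (S2) give
\[
|DZ^x(y)|^*\lesssim K\big(|y_2|^{\alpha-1}+d^\alpha|y_2|^{\frac\alpha2-1}\big).
\]
By \eqref{moment} we get $|DZ^x_T(x)|^*\lesssim K\ell^{2\alpha-2}$. With \eqref{qholder}, Lemma \ref{criterion} now shows that $\|\bq\|_\cD^*\lesssim K$.

Next let $c^x$ be the commutator of $a\,\partial_1^2\sV(\cdot,a(x))$. It is admissible in Lemma \ref{products} i), by Lemma \ref{classical} and (S2). Again by \eqref{moment},
\[
\big|[a,(\cdot)_T]\partial_1^2q(x)-c^x_T(x)\big|=\Big|\int\psi_T(x-y)\big(a(x)-a(y)\big)\partial_1^2Z^x(y)\dd y\Big|\lesssim K\ell^{3\alpha-2}.
\]
By uniqueness, $a\di\partial_1^2q$ is the pointwise product. For $y_2>0$, \eqref{zeroth} and \eqref{chain} therefore give
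\[
L_aq(y)\equiv\big(L_b\sV(\cdot,b)\big)(y)\big|_{b=a(y)}=0,
\]
which is the last claim.\qed

\subsection{Proof of Proposition \ref{prop3}: The correction}

Let $g=\mathbf 1_{\R^2_+}L_aq$. By Proposition \ref{prop2} and \eqref{moment}, $\|g\|^*_{2\alpha-2}\lesssim K$. Put $w=-L_a^{-1}g$. Then $\|w\|^*_{2\alpha}\lesssim K$ and $L_a(q+w)=0$ in $\R^2_+$. Lemma \ref{invert} ii), with $t\le0$ and $s\to-\infty$, shows that $w$ vanishes on $\{x_2\le0\}$. Applied with $s=0$ to the difference of two corrections, it gives uniqueness.\qed

\subsection{Proof of Theorem \ref{thm1}}

For i) take two equal sets of data. In either part, let $\eta$ be any number larger than $\|\delta a\|_\alpha+\delta K/K$. Then \eqref{standing} holds and $\tn c_\cE\le K$. The three propositions provide unique $u$ and $w$, and
\[
\|\bu\|^*_\cD+\|\bq\|^*_\cD+\|w\|^*_{2\alpha}\lesssim K .
\]
This contains both \eqref{apriori} and \eqref{stab}. By linearity of the product, $L_aU=L_au+L_a(q+w)=f$ in $\R^2_+$. On $\partial\R^2_+$ we have $q=U_{int}-u$ and $w=0$, so $U=U_{int}$.

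If $U'$ is another solution modelled after $V$ according to $a$, then $U'-U$ lies in $C^{2\alpha}$, vanishes on $\partial\R^2_+$, and solves $L_a(U'-U)=0$ in $\R^2_+$. It vanishes in $\R^2_+$ by Lemma \ref{invert} ii).\qed

\section{Proof of Theorem \ref{thm2}: The quasilinear problem}

As in \cite{OW,RS}, we iterate the linear solution map. Let $\mathcal X$ be the set of pairs $(U,a)$ with
\[
a:\R^2\to I,\qquad[a]_\alpha\le1,\qquad[U]_\alpha\le1,\qquad\bU:=(U,V\circ a)\in\cD .
\]
Let $\mathcal X_1$ be the subset on which $\|\bU\|_\cD\le1$. For $(U,a)\in\mathcal X$, put $\hat a=\sa(U)$, and let $\hat c(b)$ be the commutator of $\hat a\di\partial_1^2v(\cdot,b)$. Let $\hat U=u+q+w$ be the solution that Theorem \ref{thm1} assigns to these data, and set $\Phi(U,a):=(\hat U,\hat a)$. The first step shows that this is well defined.

\step{1}{Bound for $\Phi$}
Clearly $[\hat a]_\alpha\le1$. Let $\sigma=\sa'(U)$ and $\bY=(\hat a,\sigma\,V\circ a)$. By Taylor's formula, the remainder of $\bY$ with respect to $\sigma\nu$ is
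\begin{equation}\label{taylor}
\sigma(x)\rho^x(y)+\big(U(y)-U(x)\big)^2\int_0^1(1-s)\,\sa''\big((1-s)U(x)+sU(y)\big)\dd s .
\end{equation}
Since $\|\sigma\|_\alpha\le2$, this gives $\|\bY\|_\cD\lesssim1+\|\bU\|_\cD$.

Let $\Gamma_V(b',b)$ be the commutator of $V(\cdot,b')\di\partial_1^2v(\cdot,b)$. As $K\le1$, Lemmas \ref{frozen} iv) and \ref{classical} give
\begin{equation}\label{gammaV}
\|\Gamma_V\|_{\cE,2,2}\lesssim K,\qquad\|\delta\Gamma_V\|_{\cE,1,1}\lesssim\delta K .
\end{equation}
Let $\Delta$ be a divided difference in $b$ of order at most two. By linearity, $\Delta\hat c$ is the commutator that Lemma \ref{products} ii) produces from
\begin{equation}\label{inputs}
\bY,\qquad\Delta v,\qquad c^x=\sigma(x)\,(\Delta\Gamma_V)(a(x)).
\end{equation}
Hence $\|\hat c\|_{\cE,2}\lesssim K(1+\|\bU\|_\cD)$, and Theorem \ref{thm1} i) yields
\begin{equation}\label{selfmap}
\|\hat\bU\|_\cD\le\|\bu\|_\cD+\|\bq\|_\cD+\|w\|_{2\alpha}\lesssim K\big(1+\|\bU\|_\cD\big).
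\end{equation}

\step{2}{Differences}
Take two sets of data and, for each, an element of its set $\mathcal X_1$. Let $\eta$ be any number larger than $\|\delta\bU\|_\cD+\|\delta a\|_\alpha+\delta K/K$. Rule (S2), applied to $\sa$ and $\sa'$, gives $\|\hat a\|_\alpha^*+\|\sigma\|_\alpha^*\lesssim1$. Since $\sa''$ is bounded and Lipschitz, \eqref{taylor} then gives $\|\bY\|_\cD^*\lesssim1$.

If $\Delta$ has order at most one, then $\|\Delta v\|_\alpha^*\lesssim K$, and $\tn{\Delta\Gamma_V}_\cE\lesssim K$ by \eqref{gammaV}. So (S2) and the starred Lemma \ref{products} ii), applied to \eqref{inputs}, show that $\|\delta\hat c\|_{\cE,1}\lesssim K\eta$. By Theorem \ref{thm1} ii),
\begin{equation}\label{lipschitz}
\|\delta\hat\bU\|_\cD\le\|\delta\bu\|_\cD+\|\delta\bq\|_\cD+\|\delta w\|_{2\alpha}\lesssim K\big(\|\delta\bU\|_\cD+\|\delta a\|_\alpha\big)+\delta K .
\end{equation}
Applying (S2) to $\sa$ once more, now with $\eta$ close to $\|\delta U\|_\alpha$, we also get
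\begin{equation}\label{deltaa}
\|\delta\hat a\|_\alpha\lesssim\|\delta\bU\|_\cD .
\end{equation}

\step{3}{Existence}
Fix one set of data with $K$ small. The set $\mathcal X_1$ contains $(V(\cdot,1),1)$. It is closed in $\cD\times C^\alpha$, hence complete for the distance $\|\delta\bU\|_\cD+\sqrt K\|\delta a\|_\alpha$. By \eqref{selfmap}, $\Phi$ maps $\mathcal X_1$ into itself. By \eqref{lipschitz} with $\delta K=0$ and \eqref{deltaa}, its Lipschitz constant is $\lesssim\sqrt K$. So $\Phi$ has exactly one fixed point in $\mathcal X_1$. There $a=\sa(U)$ and $U(\cdot,0)=U_{int}$. The fixed point is thus a split solution, and \eqref{selfmap} gives \eqref{apriori}.

\step{4}{Uniqueness and stability}
Consider a split solution with $\|u\|_\alpha+\|w\|_\alpha\le\varepsilon$. By \eqref{qholder}, $\|U\|_\alpha\lesssim\varepsilon$, so $(U,\sa(U))\in\mathcal X$. By the uniqueness of $u$ and $w$ in Theorem \ref{thm1}, this pair is a fixed point of $\Phi$. Now \eqref{selfmap} gives $\|\bU\|_\cD\lesssim K$ by absorption. The pair therefore lies in $\mathcal X_1$ and is the fixed point of Step 3.

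For ii), apply \eqref{lipschitz} and \eqref{deltaa} to the two fixed points, and absorb the term $K\|\delta\bU\|_\cD$.\qed

\section{Construction of the products}\label{sec:products}

\subsection{Proof of Lemma \ref{classical}}

Tested against $\varphi$, the distribution \eqref{leibniz} gives $\int v\,\partial_1^2(F\varphi)$. The two commutators at $x$ are therefore
\[
\int\psi_T(x-y)\big(a(x)-a(y)\big)\partial_1^2F(y)\dd y
\]
and
\[
\int\big(v(y)-v(x)\big)\,\partial_{y_1}^2\Big[\big(F(x)-F(y)\big)\psi_T(x-y)\Big]\dd y .
\]
Expand the last derivative. Every term is then covered by \eqref{moment}, with $(\gamma,\theta,|k|)$ equal to $(\alpha,\frac\alpha2-1,0)$, $(\alpha,\frac{\alpha-1}2,1)$ or $(2\alpha,0,2)$. In each case the bound is $\ell^{2\alpha-2}$.\qed

\subsection{Proof of Lemma \ref{products}}

\step{1}{Reconstruction}
Let $(F^x)_x$ be tempered distributions such that $P^T(x):=F^x_T(x)$ is continuous in $x$, $\sup_T\ell^2\|P^T\|<\infty$, and
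\begin{equation}\label{coherent}
|(F^x-F^y)_T(y)|\le N\ell^{\alpha-2}(\ell+d)^{2\alpha}.
\end{equation}
We show that there is a tempered distribution $R$ with $\|R_T-P^T\|\lesssim N\ell^{3\alpha-2}$. The condition $\|R_T-P^T\|\to0$ determines $R$, so $R$ is linear in $F$.

For $\frac T4\le t\le\frac T2$, \eqref{moment} and \eqref{coherent} give
\[
\big|P^T(x)-(P^t)_{T-t}(x)\big|=\Big|\int\psi_{T-t}(x-y)(F^x-F^y)_t(y)\dd y\Big|\lesssim N\ell^{3\alpha-2}.
\]
Any $t\le\frac T2$ is reached from $T$ by steps with ratios in $[\frac14,\frac12]$. Since $3\alpha>2$, telescoping along these steps extends the bound to all $t\le\frac T2$. Applying the extended bound with $(t,s)$ in place of $(T,t)$, we get
\[
\|(P^t)_{T-t}-(P^s)_{T-s}\|\lesssim Nt^{\frac{3\alpha-2}4}\qquad\text{for }2s\le t<\min\{T,1\}.
\]
So for each $T>0$, the functions $(P^t)_{T-t}$ converge uniformly as $t\to0$. The limits $R^T$ satisfy $(R^T)_s=R^{T+s}$, and $\|R^T-P^T\|\lesssim N\ell^{3\alpha-2}$ for $T\le1$. In particular $\|R^s\|$ is integrable over $(0,1)$. The distribution $R:=R^1+A\int_0^1R^s\dd s$ has $R_T=R^T$, by \eqref{semigroup} applied to $R^T$.

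\step{2}{Part i)}
Let $Z^x=U-W^x$ and $F^x:=a(x)\partial_1^2Z^x+a\di\partial_1^2W^x$. By the definition of $c^x$,
\[
F^x_T(y)=a(y)\partial_1^2U_T(y)+\big(a(x)-a(y)\big)\partial_1^2Z^x_T(y)-c^x_T(y).
\]
Consequently
\begin{equation}\label{coh1}
(F^x-F^y)_T(y)=\big(a(x)-a(y)\big)\partial_1^2Z^x_T(y)-(c^x_T-c^y_T)(y).
\end{equation}
By \eqref{offdiag}, condition \eqref{coherent} holds with $N\lesssim[a]_\alpha\|\bU\|_\cD+\|c\|_\alpha$. Put $a\di\partial_1^2U:=R$. Then $P^T-R_T$ is the expression to be estimated.

\step{3}{Part ii)}
Let $F^x:=\big(U(x)-W^x(x)+\nu(x)(\cdot-x)_1\big)\partial_1^2v+W^x\di\partial_1^2v$. Then
\[
F^x_T(y)=\big(U(y)-\rho^x(y)\big)\partial_1^2v_T(y)-\nu(x)e_T(y)-c^x_T(y),
\]
and so
\begin{equation}\label{coh2}
(F^y-F^x)_T(y)=\rho^x(y)\partial_1^2v_T(y)+\big(\nu(x)-\nu(y)\big)e_T(y)+(c^x_T-c^y_T)(y).
\end{equation}
Since $e_T=\partial_1^2(x_1\psi_T)*v$, we have $\|e_T\|\lesssim[v]_\alpha\ell^{\alpha-1}$. With the bound on $\nu$ from Lemma \ref{criterion}, condition \eqref{coherent} holds with $N\lesssim[v]_\alpha\|\bU\|_\cD+\|c\|_\alpha$. Put $U\di\partial_1^2v:=R$. Again $P^T-R_T$ is the expression to be estimated.

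In both parts, the bound in $\cE$ follows from the triangle inequality. The right-hand sides of \eqref{coh1} and \eqref{coh2} are sums of linear and bilinear terms. So (S1) and Step 1, applied to $\delta F$, give the starred bounds.\qed

\section{Proofs of Lemmas \ref{criterion} and \ref{lift}}\label{sec:criterion}

\begin{proof}[Proof of Lemma \ref{criterion}]
The difference $Z^x-\rho^x$ is annihilated by $D$, so \eqref{moment} gives $M_D\lesssim M$. Since $Z^x-Z^y=W^y-W^x$, a change of base point costs
\begin{equation}\label{base}
|\partial^k(Z^x-Z^y)_T(y)|\lesssim\|W\|_\cG\,d^\alpha\ell^{\alpha-|k|}\qquad(k\ne0).
\end{equation}
This proves \eqref{offdiag}, even with $M_D+\|W\|_\cG$ in place of $\|\bU\|_\cD$. The identity
\[
AZ^x_T=\partial_1^2\psi_{T/2}*\partial_1^2Z^x_{T/2}-\partial_2\psi_{T/2}*\partial_2Z^x_{T/2}
\]
then gives $M_A\lesssim M_D+\|W\|_\cG$.

To close the circle, assume $\|U\|+\|W\|_\cG+M_A\le1$. From \eqref{base} and $\partial^kAZ^x_T=\partial^k\psi_{T/2}*AZ^x_{T/2}$ we get
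\[
|\partial^kAZ^x_T(y)|\lesssim\ell^{\alpha-4-|k|}(\ell+d)^\alpha .
\]
Fix $x,y$ and write $\mathcal Rg:=g(y)-g(x)-\partial_1g(x)(y-x)_1$. Then
\[
|\mathcal RAZ^x_T|\lesssim
\begin{cases}
d^2\ell^{2\alpha-6}&\text{if }\ell\ge d,\text{ by Taylor's formula},\\
d^\alpha\ell^{\alpha-4}+d\,\ell^{2\alpha-5}&\text{if }\ell\le d,\text{ term by term}.
\end{cases}
\]
Because $1<2\alpha<2$, integration against $\mathrm dT=4\ell^3\dd\ell$ gives a bound of order $d^{2\alpha}$. Also $|\mathcal RZ^x_1|\lesssim\min\{d^2,1+d\}\lesssim d^{2\alpha}$. By \eqref{semigroup}, we conclude that $M\lesssim1$ with
\[
\nu(x):=\partial_1Z_1^x(x)+\int_0^1\partial_1AZ^x_T(x)\dd T,\qquad\|\nu\|\lesssim1 .
\]
The bound $[U]_\alpha\lesssim1$ follows from the definition of $\rho$ if $d\le1$, and from $\|U\|\le1$ otherwise.

Finally, for $z=y+(d,0)$,
\[
\big(\nu(y)-\nu(x)\big)\,d=\rho^x(z)-\rho^x(y)-\rho^y(z)+(W^x-W^y)(z)-(W^x-W^y)(y).
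\]
The right-hand side is of order $d^{2\alpha}$, so $[\nu]_{2\alpha-1}\lesssim1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lift}]
Let $\|W\|_\cG\le1$ and define
\[
\Pi W(z):=2\int_0^1\!\!\int\psi_t(z-y)\,AW^y_t(y)\dd y\dd t .
\]
As $|AW^y_t(y)|\lesssim t^{\frac\alpha4-1}$, this function is continuous and $\|\Pi W\|\lesssim1$. If $W^y$ is replaced by a fixed $W^x$, the same integral equals $W^x-W^x_2$ by \eqref{semigroup}. Hence
\[
A(\Pi W-W^x)_T(x)=-AW^x_{2+T}(x)+2\int_0^1\!\!\int A\psi_{T+t}(x-y)\,A(W^y-W^x)_t(y)\dd y\dd t .
\]
By \eqref{moment}, this is bounded by a constant times
\[
1+\int_0^\infty(T+t)^{\frac\alpha4-1}\,t^{\frac\alpha4-1}\dd t\lesssim T^{\frac\alpha2-1}=\ell^{2\alpha-4}.
\]
So $M_A\lesssim1$, and Lemma \ref{criterion} applies.
\end{proof}

\appendix

\section{Proof of Lemma \ref{frozen}: Constant coefficients}

\noindent\textit{i)} The formula for $G_b$ gives $|\partial^kG_b(y)|\lesssim|y|^{-1-|k|}$ for $y\ne0$. Let $r=\ell+|z|$. Choose a cut-off function $\chi$ that equals one on $\{|y|\le\frac r4\}$, is supported in $\{|y|\le\frac r2\}$, and satisfies $|\partial^k\chi|\lesssim r^{-|k|}$. Split
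\[
A\psi_T*G_b=A\psi_T*(\chi G_b)+\psi_T*A\big((1-\chi)G_b\big).
\]
On the support of $\chi$ we have $|A\psi_T(z-y)|\lesssim(\ell+|z-y|)^{-7}\lesssim r^{-7}$, while $\|\chi G_b\|_{L^1}\lesssim r^2$. Moreover $\|A((1-\chi)G_b)\|\lesssim r^{-5}$. So both terms are $\lesssim r^{-5}$ at $z$.

\medskip\noindent\textit{ii)} The operator $L_b$ is bounded by \eqref{moment} and \eqref{offdiag}. It is injective because its symbol does not vanish. Let $\|g\|_{\beta-2}\le1$. By \eqref{decomp} and $\|G_b\|_{L^1}=1$, the convolution $\phi:=G_b*g$ is a tempered distribution. It satisfies $L_b\phi=g$ and $\|\phi_1\|\le1$. By i),
\[
\|A\phi_T\|=\|(A\psi_{T/2}*G_b)*g_{T/2}\|\lesssim\ell^{\beta-4}.
\]
So \eqref{semigroup} shows that $\phi$ is continuous with $\|\phi\|\lesssim1$. If $\beta=2\alpha$, Lemma \ref{criterion} finishes the proof. If $\beta=\alpha$, then $A\phi_T=\psi_{T/2}*A\phi_{T/2}$ gives
\[
|A\phi_T(y)-A\phi_T(x)|\lesssim\ell^{\alpha-4}\min\{1,d/\ell\}.
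\]
Integrating in $T$ and using \eqref{semigroup}, we get $[\phi]_\alpha\lesssim1$.

\medskip\noindent\textit{iii)} Derivatives of the Gaussian have integral zero. Hence
\[
\|\partial_1^ne^{s\partial_1^2}h\|\lesssim s^{-n/2}\min\{1,s^{\alpha/2}\}\qquad(n\ge1).
\]
With $t=|x_2|$ we have
\[
\partial_b^j\partial_1^nS_bh=e^{-t}\,t^j\,\partial_1^{2j+n}e^{bt\partial_1^2}h,\qquad\partial_tS_bh=(b\partial_1^2-1)S_bh,\qquad\partial_t\bar h=\partial_1^2\bar h .
\]
These formulas give all the pointwise bounds.

The H\"older bounds follow from the pointwise ones. Indeed, let $F$ be continuous and even in $x_2$, with $|\partial_1F|\le t^{(\alpha-1)/2}$ and $|\partial_2F|\le t^{\alpha/2-1}$. By evenness we may take $x_2,y_2\ge0$. Join $x$ to $y$ by two vertical segments and a horizontal one at height $\max\{x_2,y_2\}+d^2$. The increment of $F$ along each segment is $\lesssim d^\alpha$.

\medskip\noindent\textit{iv)} By ii), $b\mapsto L_b$ is an affine family of isomorphisms $C^\alpha\to C^{\alpha-2}$ with uniformly bounded inverses. Hence $b\mapsto v(\cdot,b)\in C^\alpha$ is smooth, and $\partial_b^jv=j!\,(L_b^{-1}\partial_1^2)^jL_b^{-1}f$. This bounds $v$. The bound for $\sV$ follows from iii) and Leibniz' rule.\qed

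\end{document}
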